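\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jphi}{J(\Phi)}
\newcommand{\JJphi}{\hat J(\Phi)}
\newcommand{\map}[3]{#1\colon#2\longrightarrow#3}

\begin{document}

\title[Subprojectivity of $J$-sums]
  {A short proof of the subprojectivity of $J$-sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gonz\'alez and Pello on Bellenot's
spaces $J(\Phi)$ and $\hat J(\Phi)$: when the summands are subprojective,
each closed infinite-dimensional subspace of $J(\Phi)$ has an
infinite-dimensional subspace that is complemented in $\hat J(\Phi)$.
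The same argument yields their results on copies of $\ell_2$ and on the
subprojectivity of $\hat J(\Phi)$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of James~\cite{james} and Lindenstrauss~\cite{linden}, every
separable Banach space is isomorphic to one of the form $Y^{**}/Y$, and by
\cite{DFJP} so is every weakly compactly generated space. The $J$-sum of
Bellenot~\cite{Jsum} provides a common setting for these results. It replaces
the scalars in the definition of the James space~$J$ with a chain of Banach
spaces~$X_n$, linked by a sequence~$\Phi$ of contractions, and it produces a
space $\JJphi$ of sequences of bounded square variation, in which the finitely
supported sequences generate a closed subspace~$\Jphi$.

Every closed infinite-dimensional subspace of~$J$ contains a copy
of~$\ell_2$~\cite{herman-whitley}, which can be taken to be
complemented~\cite{CLL}. Gonz\'alez and Pello \cite[Theorem~5.2]{GP} extended
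this to $J$-sums, under suitable conditions on the~$X_n$ and with
projections defined on all of~$\JJphi$, and they deduced that $\JJphi$ is
subprojective in several cases. They later put that deduction in an abstract
form~\cite{GP3sp}, for which the theorem itself is still needed as an input.

Here we give a simpler proof of their theorem (Theorem~\ref{main} below).
As in~\cite{GP}, we approximate vectors of the given subspace by skipped
blocks~$z_k$, and the main task is to find an operator from $\JJphi$
into~$\ell_2$ that takes the~$z_k$ to the unit vectors. In~\cite{GP} this is
done by developing a family of stepping projections, using them to cut an
arbitrary vector into blocks and applying a lower $2$-estimate to the pieces.
We need none of these steps. The norm is equivalent to a supremum of variation
seminorms, and we norm each~$z_k$ by a functional dominated by just one of
them; that these functionals define an operator into~$\ell_2$ can then be read
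off the definition of the norm. Such use of successive norming functionals is
familiar from other spaces of James type; see \cite[Sections 3 and~4]{AGM} for
the James tree space.

There are two more savings. We test the subspace against one coordinate at a
time, which removes the appeals in~\cite{GP} to the subprojectivity of direct
sums and to a three-space theorem. We also treat the quotient map onto
$\JJphi/\Jphi$ as one more coordinate, so that the results on~$\JJphi$ need no
separate perturbation argument. Beyond the construction of the spaces and
elementary functional analysis, the only fact that we quote in the proof is
the following theorem of Kato.

An operator is \emph{strictly singular} when it is not bounded below on any
infinite-dimensional subspace. This property is clearly preserved by
composition with bounded operators, and Kato's theorem says that the sum of two
strictly singular operators between the same Banach spaces is strictly
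singular \cite{kato}, \cite[Theorem~2.c.5]{LT}. Following
Whitley~\cite{whitley}, we call a Banach space~$X$ \emph{subprojective} when
inside each of its closed infinite-dimensional subspaces there is an
infinite-dimensional subspace complemented in~$X$; see \cite{OS} for a general
account. We call $X$ \emph{hereditarily~$\ell_2$} when inside each of them
there is an isomorphic copy of~$\ell_2$. Scalars may be real or complex, and
$(e_k)_{k\in\N}$ is the unit vector basis of~$\ell_2$.

\section{Definitions and basic facts}

Write $\N_0=\N\cup\{0\}$ and let $\wp$ be the family of finite non-empty
subsets of~$\N_0$. Fix Banach spaces $(X_n,\|\cdot\|_n)_{n\in\N_0}$, with
$X_0=\{0\}$, and a sequence $\Phi=(\phi_n)_{n\in\N_0}$ of operators
$\map{\phi_n}{X_n}{X_{n+1}}$ of norm at most~$1$. For $p\leq q$, let
$\map{\phi_p^q}{X_p}{X_q}$ be the composition $\phi_{q-1}\cdots\phi_p$, which
is the identity if $p=q$.

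Let $\Pi=\prod_{n\in\N_0}X_n$, with coordinate maps $\map{\pi_n}{\Pi}{X_n}$.
The \emph{support} of $x\in\Pi$ is $\{n:\pi_n(x)\neq0\}$. For $p<q$ and
$S=\{p_0<\dots<p_m\}\in\wp$, put
\[
  d_{p,q}=\phi_p^q\pi_p-\pi_q,\qquad
  \sigma(x,S)=\biggl(\sum_{i=1}^m
     \|d_{p_{i-1},p_i}(x)\|_{p_i}^2\biggr)^{1/2}.
\]
Thus $\sigma(\,\cdot\,,S)$ is a seminorm that involves only the coordinates
in~$S$.

\begin{Def}[\cite{Jsum}]
$\JJphi$ is the Banach space of those $x\in\Pi$ for which
\[
  \|x\|_J=\frac1{\sqrt2}\,\sup_{S\in\wp}
    \bigl(\sigma(x,S)^2+\|\pi_{\max S}(x)\|_{\max S}^2\bigr)^{1/2}
\]
is finite, and $\Jphi$ is the closure in~$\JJphi$ of the finitely supported
sequences.
\end{Def}

All the properties that we study are isomorphic invariants, so we may work
instead with the norm
\[
  \|x\|=\sup_{S\in\wp}\sigma(x,S).
\]
Indeed, $X_0=\{0\}$ gives $\|\pi_n(x)\|_n=\sigma(x,\{0,n\})\leq\|x\|$, and
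hence $\|x\|_J\leq\|x\|\leq\sqrt2\,\|x\|_J$.

From now on we regard $\pi_n$ as an operator on~$\JJphi$, and we write
$\map{\Theta}{\JJphi}{\JJphi/\Jphi}$ for the quotient map. For $v\in X_n$, let
$\iota_n(v)$ be the sequence with $v$ in position~$n$ and zeros elsewhere. The
sum defining $\sigma(\iota_n(v),S)$ has at most two non-zero terms, so
$\|v\|_n\leq\|\iota_n(v)\|\leq\sqrt2\,\|v\|_n$. Therefore $X_n$ embeds
into~$\Jphi$, and the truncation $P_n=\sum_{i=0}^n\iota_i\pi_i$ is bounded
on~$\JJphi$.

\section{Estimates for disjoint supports}

For vectors supported on disjoint intervals, the following estimate is due to
Bellenot \cite[Theorem~1.1(III)]{Jsum}, with constant~$3$ for the norm
$\|\cdot\|_J$.

\begin{Prop}\label{upper}
If $z_1,\dots,z_m\in\JJphi$ have pairwise disjoint supports, then
$\|\sum_{k=1}^m z_k\|^2\leq2\sum_{k=1}^m\|z_k\|^2$.
\end{Prop}

\begin{proof}
Let $z=\sum_k z_k$. As $d_{p,q}$ involves only two coordinates, at most two of
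the vectors $d_{p,q}(z_k)$ are non-zero, so
$\|d_{p,q}(z)\|_q^2\leq2\sum_k\|d_{p,q}(z_k)\|_q^2$. Adding over the pairs
$p<q$ of consecutive elements of any $S\in\wp$, we obtain
$\sigma(z,S)^2\leq2\sum_k\sigma(z_k,S)^2\leq2\sum_k\|z_k\|^2$.
\end{proof}

The next result takes the place of the stepping projections. The first
paragraph of its proof is a variant of \cite[Proposition~3.1]{GP}.

\begin{Prop}\label{functionals}
Let $n_1<n_2<\cdots$ in~$\N_0$ and, for each $k\in\N$, let $z_k\in\Jphi$ be a
norm-one vector supported in the open interval $I_k=(n_k,n_{k+1})$. Then there
is an operator $\map{A}{\JJphi}{\ell_2}$ with $\|A\|\leq1$ and $A(z_k)=e_k$ for
every $k\in\N$.
\end{Prop}

\begin{proof}
Given $k\in\N$ and $S\in\wp$, let $S'=(S\cap I_k)\cup\{n_k,n_{k+1}\}$, and let
$p<q$ be consecutive in~$S$. If neither of them is in~$I_k$, then
$d_{p,q}(z_k)=0$. Otherwise $p'=\max\{p,n_k\}$ and $q'=\min\{q,n_{k+1}\}$ are
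consecutive in~$S'$, and $d_{p,q}(z_k)=\phi_{q'}^q d_{p',q'}(z_k)$ because
$z_k$ vanishes outside~$I_k$. Different pairs $(p,q)$ give different pairs
$(p',q')$, so $\sigma(z_k,S)\leq\sigma(z_k,S')$. As there are only finitely
many sets~$S'$, some $S_k\subseteq[n_k,n_{k+1}]$ satisfies
$\sigma(z_k,S_k)=1$.

The Hahn--Banach theorem, applied to the seminorm $\sigma(\,\cdot\,,S_k)$,
gives a linear functional $f_k$ on~$\JJphi$ such that
\[
  f_k(z_k)=1\quad\text{and}\quad
  |f_k(x)|\leq\sigma(x,S_k)\quad\text{for all }x\in\JJphi.
\]
If $j\neq k$, then $z_j$ vanishes on~$S_k$, so $f_k(z_j)=0$. Moreover,
$\max S_k\leq\min S_{k+1}$ for every~$k$, so for all $x\in\JJphi$ and $m\in\N$
we have
\[
  \sum_{k=1}^m|f_k(x)|^2\leq\sum_{k=1}^m\sigma(x,S_k)^2
   \leq\sigma(x,S_1\cup\dots\cup S_m)^2\leq\|x\|^2.
\]
Hence we can take $A(x)=(f_k(x))_{k\in\N}$.
\end{proof}

\section{Subspaces of $\Jphi$ and $\JJphi$}

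We first deal with the subspaces on which the coordinates and the quotient map
are strictly singular. No condition on the~$X_n$ is needed for this, and the
method is the gliding hump and perturbation argument of Bessaga and
Pe\l czy\'nski~\cite{BP}.

\begin{Prop}\label{hump}
Let $M$ be a closed infinite-dimensional subspace of~$\JJphi$ such that
$\Theta|_M$ and all the $\pi_n|_M$ are strictly singular. Then $M$ contains a
copy of~$\ell_2$ complemented in~$\JJphi$.
\end{Prop}

\begin{proof}
Fix $n\in\N_0$. By Kato's theorem, the operator $x\mapsto(P_n(x),\Theta(x))$
is strictly singular on~$M$, so there are norm-one vectors $v_j\in M$ with
$P_n(v_j)\to0$ and $\Theta(v_j)\to0$. The latter allows us to choose finitely
supported~$w_j$ with $v_j-w_j\to0$, and then $v_j-(I-P_n)(w_j)\to0$ too.
Normalising $(I-P_n)(w_j)$, we see that there are finitely supported norm-one
vectors that vanish on $[0,n]$ and are arbitrarily close to~$M$.

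We can therefore choose inductively integers $0=n_1<n_2<\cdots$, norm-one
vectors $z_k$ supported in $(n_k,n_{k+1})$ and vectors $u_k\in M$ such that
$\|u_k-z_k\|<2^{-k-1}$. For every finitely supported sequence of scalars
$a=(a_k)_{k\in\N}$, we have
\[
  \Bigl\|\sum_k a_kz_k\Bigr\|\leq\sqrt2\,\|a\|_{\ell_2}
  \quad\text{and}\quad
  \Bigl\|\sum_k a_k(u_k-z_k)\Bigr\|\leq\tfrac12\|a\|_{\ell_2},
\]
the first inequality by Proposition~\ref{upper}. Thus $B(e_k)=u_k$ defines a
bounded operator $\map{B}{\ell_2}{M}$. If $A$ is given by
Proposition~\ref{functionals}, then $AB(a)-a=A\bigl(\sum_k a_k(u_k-z_k)\bigr)$,
so $\|AB-I\|\leq1/2$ and $AB$ is invertible on~$\ell_2$. It follows that $B$ is
an isomorphic embedding and that $B(AB)^{-1}A$ is a projection of~$\JJphi$ onto
$B(\ell_2)\subseteq M$.
\end{proof}

The remaining subspaces are covered by a well-known observation (see \cite{OS}
or \cite[Proposition~5.1]{GP}).

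\begin{Lemma}\label{pullback}
Let $\map{T}{X}{Y}$ be an operator that is bounded below on a closed
infinite-dimensional subspace~$N$ of~$X$. If $Y$ is subprojective, then some
infinite-dimensional subspace of~$N$ is complemented in~$X$.
\end{Lemma}

\begin{proof}
Take a projection $R$ of~$Y$ onto an infinite-dimensional subspace~$E$
of~$T(N)$. Then $(T|_N)^{-1}RT$ is a projection of~$X$ onto $(T|_N)^{-1}(E)$.
\end{proof}

\begin{Thm}[{\cite[Theorem~5.2]{GP}}]\label{main}
Let $M$ be a closed infinite-dimensional subspace of~$\Jphi$.
\begin{itemize}
\item[(i)] If all the $X_n$ are subprojective, then some infinite-dimensional
subspace of~$M$ is complemented in~$\JJphi$.
\item[(ii)] If all the $X_n$ are hereditarily~$\ell_2$, then $M$ contains a
copy of~$\ell_2$.
\item[(iii)] If all the $X_n$ have both properties, then $M$ contains a copy
of~$\ell_2$ complemented in~$\JJphi$.
\end{itemize}
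\end{Thm}

For finite-dimensional~$X_n$, part~(ii) goes back to Bellenot and Ostrovskii;
see the comment that follows \cite[Theorem~5.2]{GP}.

\begin{proof}
Since $\Theta|_M=0$, Proposition~\ref{hump} gives all three conclusions when
every $\pi_n|_M$ is strictly singular. So suppose that some $\pi_n$ is bounded
below on a closed infinite-dimensional subspace~$N$ of~$M$. Then (i) follows
from Lemma~\ref{pullback}, and (ii) holds because $N$ is isomorphic to a
subspace of~$X_n$. For~(iii), apply (i) to the copy of~$\ell_2$ given by~(ii),
and recall that the closed infinite-dimensional subspaces of~$\ell_2$ are
isomorphic to~$\ell_2$.
\end{proof}

As Proposition~\ref{hump} applies to subspaces of~$\JJphi$, we also recover
\cite[Corollary~5.3 and Propositions 5.5 and~5.6]{GP}.

\begin{Cor}
The subprojectivity of~$\Jphi$ is equivalent to that of all the~$X_n$. When it
holds, $\JJphi$ is subprojective as well, provided that $\JJphi/\Jphi$ is
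subprojective or $\Theta$ is strictly singular.
\end{Cor}

\begin{proof}
The equivalence follows from Theorem~\ref{main}(i) and the fact that each $X_n$
embeds into~$\Jphi$, since closed subspaces inherit subprojectivity. For the
second statement, let $M$ be a closed infinite-dimensional subspace
of~$\JJphi$. Either Proposition~\ref{hump} applies to~$M$, or one of the
operators $\Theta$, $\pi_1$, $\pi_2,\dots$ is bounded below on a closed
infinite-dimensional subspace of~$M$. In the latter case our hypotheses ensure
that this operator takes values in a subprojective space, and
Lemma~\ref{pullback} applies.
\end{proof}

\begin{Remark}
The variant of the construction with an exponent $1<r<\infty$ in place of~$2$
\cite[Remark~2.3]{GP} is covered by the same proofs, with $\ell_r$ in place
of~$\ell_2$ and $2^{r-1}$ as the constant in Proposition~\ref{upper}. Only the
last step of Theorem~\ref{main}(iii) changes: one uses that each closed
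infinite-dimensional subspace of~$\ell_r$ contains a copy of~$\ell_r$
complemented in~$\ell_r$ \cite[Proposition~2.a.2]{LT}, and composes the two
projections.
\end{Remark}

\end{document}
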